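\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand*{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

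\title[Torsion of rational elliptic curves in arbitrary degree]{Torsion of rational elliptic curves over number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 11G18, 11F80}
\keywords{Elliptic curves, torsion subgroup, base change, non-split Cartan subgroups.}

\begin{abstract}
For every positive integer $d$ we determine the integers prime to $6$ that are the order of a point of a rational elliptic curve over a number field of degree $d$. No answer to Serre's uniformity question is assumed. We also classify, in every degree, the torsion structures of rational elliptic curves over number fields without quadratic or cubic subfields. In degree $5$ this is the classification of Gonz\'alez-Jim\'enez.
\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve over a number field has the form $\cC_m\times\cC_n$ with $m\mid n$, where $\cC_n$ is cyclic of order $n$. The groups that arise in degree $d$ form a finite set $\Phi(d)$, by Merel \cite{Me}. Mazur \cite{Ma} found that $\Phi(1)$ consists of $\cC_n$ for $n\le 10$ or $n=12$, and $\cC_2\times\cC_{2n}$ for $n\le 4$. At present $\Phi(d)$ is known for $d\le 6$, the last two cases being due to Najman \cite{N5,N6}.

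Let $\Phi_\Q(d)$ be the set of groups $E(K)_{\tors}$ with $[K:\Q]=d$ and $E$ defined over $\Q$. Najman \cite{N} obtained it for $d=2,3$, and Gonz\'alez-Jim\'enez \cite{GJ} proved that
$$\Phi_\Q(5)=\Phi(1)\cup\{\cC_{11},\cC_{25}\}.$$
The degree $4$ and the prime degrees $d\ge7$ are in \cite{GJN}, and the degree $6$ was completed in \cite{AG}. Gu\v zvi\'c treated products of two primes (see the account in \cite{Te}), and points of odd degree are studied in \cite{BGRW}.

For arbitrary $d$, the primes that divide the order of a group in $\Phi_\Q(d)$ are known, by \cite{GJN} together with \cite{LL,FL}. Composite orders are harder. As long as Serre's uniformity question is open, a non-CM curve might have non-split Cartan image at several primes, with entangled division fields. Terao \cite{Te} finds the degrees of all non-CM points of $X_1(N)$ with rational $j$-invariant, assuming a conjecture of Zywina which contains Serre's uniformity. Unconditional estimates, which do not give exact degrees, are due to Furio \cite{Fu} and Bourdon \cite{Bo}.

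Our first result gives the orders prime to $6$ in every degree, unconditionally. Let $J(N)=N^2\prod_{p\mid N}(1-p^{-2})$ be the number of points of order $N$ on an elliptic curve, and consider the following pairs $(b,\delta)$.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
b&1&5&7&11&13&13&17&25&37\\ \hline
\delta&1&1&1&5&3&4&8&5&12\\ \hline
J(b)/\delta&1&24&48&24&56&42&36&120&114\\ \hline
\end{array}
\end{equation}
For $D\in\{3,4,7,8,11,19,43,67,163\}$ and $N$ prime to $6$, write $N=N_sN_iN_r$, where the primes dividing the three factors are respectively split, inert and ramified in $\Q(\sqrt{-D})$. Put
$$c_D(N)=\varphi(N_s)\,J(N_i)\cdot\begin{cases}1&\text{if }N_r=1,\\ D^{2k-2}(D-1)/2&\text{if }N_r=D^k>1.\end{cases}$$
Let $\gamma_D(N)$ be $c_D(N)$, multiplied by $2$ if $N_s>1$, and divided by $3$ if $D=3$ and $N$ has a prime factor $\equiv 2,5\pmod 9$.

\begin{theorem}\label{main1}
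Let $d\ge1$ and let $N$ be prime to $6$. Some group in $\Phi_\Q(d)$ has an element of order $N$ if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $\delta J(N)/J(b)$ divides $d$ for some pair $(b,\delta)$ in \eqref{table} with $b\mid N$;
\item[(B)] $\gamma_D(N)$ divides $d$ for some $D$.
\end{enumerate}
\end{theorem}

The next result decides when $\cC_N$ is the whole torsion subgroup. Let $\gamma'_D(N)$ be $\varphi(N_s)c_D(N)$, divided by $3$ if $D=3$ and $N$ has a prime factor $\not\equiv\pm1\pmod 9$. Call $N$ \emph{exceptional} if it is prime to $5\cdot7\cdot11\cdot13\cdot17\cdot37$ and has three distinct prime factors $\equiv3\pmod 4$ with product less than $3\cdot10^6$.

\begin{theorem}\label{main2}
Let $d\ge1$, and let $N$ be prime to $6$ and not exceptional. Then $\cC_N\in\Phi_\Q(d)$ if and only if either {\rm(A)} holds, or for some $D\in\{3,11,19,43,67,163\}$ one of the following holds:
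\begin{enumerate}
\item[(B1)] $\gamma'_D(N)\mid d$;
\item[(B2)] $N_i=1$, $N_r\mid D$ and $\gamma_D(N)\mid d$.
\end{enumerate}
\end{theorem}

The main new ingredient in both theorems has the following consequence.

\begin{theorem}\label{main3}
Let $E/\Q$ be a non-CM elliptic curve and let $N$ be prime to $2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot37$. Then $\Gal(\Qbar/\Q)$ is transitive on the points of order $N$ of $E$, except possibly when $N$ is exceptional and $j(E)$ is an integer with $|j(E)|<10^{50}$. In that case there are at most two orbits, of equal size.
\end{theorem}

For a class of fields that contains all quintic fields we can include the primes $2$ and $3$. For $d\neq2,3$, let $\Phi^\circ_\Q(d)$ be the subset of $\Phi_\Q(d)$ coming from fields with no subfield of degree $2$ or $3$.

\begin{theorem}\label{main4}
Let $d\ne2,3$. Then $\cC_m\times\cC_n\in\Phi_\Q^\circ(d)$ if and only if there are integers $b,\delta$, with $m\mid b\mid n$, such that:
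\begin{enumerate}
\item either $\cC_m\times\cC_b\in\Phi(1)$ and $\delta=1$, or $\cC_m\times\cC_b\in\{\cC_{11},\cC_{25}\}$ and $\delta=5$;
\item $n/b$ is odd, and is prime to $3$ if $3\mid b$;
\item $\delta J(n)/J(b)$ divides $d$.
\end{enumerate}
\end{theorem}

For $d=5$ these conditions force $n=b$, and we recover $\Phi_\Q(5)$.

\begin{remark}
We do not determine $\Phi_\Q(d)$ for all $d$. For general fields we leave out the primes $2$ and $3$, and for exceptional $N$ a factor $2$ in the degree remains undecided in Theorem \ref{main2}. For non-cyclic groups Serre's question cannot be avoided. Indeed, let $p>163$ split in the nine fields $\Q(\sqrt{-D})$. For a CM curve, $\Q(E[p])$ has degree $2(p-1)^2$ or $2(p-1)^2/3$. So $\cC_p\times\cC_p$ lies in a group of $\Phi_\Q(2(p^2-1))$ exactly when some non-CM curve over $\Q$ has non-surjective mod $p$ representation.
\end{remark}

The proof of Theorem \ref{main3} follows the plan used for one prime by Bilu and Parent \cite{BP}, Le Fourn and Lemos \cite{LL}, and Furio and Lombardo \cite{FL}. Mazur's formal immersion method, applied to a winding quotient as in \cite{Me,DM}, shows that $j(E)$ is an integer. Runge's method and an isogeny estimate then bound the level. The use of ramification to limit entanglement comes from \cite{Fu}. To reach composite level we choose the rank zero quotient according to the prime of multiplicative reduction. We do so by prescribing a representation of $\PGL_2(\Z/n\Z)$, and we obtain a non-vanishing $L$-value of that type from Selberg's eigenvalue bound.

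\subsubsection*{Notation}
For a torsion point $P$ of order $N$ we put
$$\deg P=[\Q(P):\Q],\qquad \iota(P)=J(N)/\deg P.$$
Thus $\iota(P)\ge 1$ is rational. For rational numbers, $x\mid y$ means $y/x\in\Z$. We write $P_p$ for the $p$-primary component of $P$, and $P_S$ for its component at a set of primes $S$. The Legendre symbol of $\F_p$ is $\eta$, and $j=j(E)$. Curves are named by their Cremona labels.

\section{Galois representations of rational elliptic curves}

Let $G_E(n)\subseteq\GL_2(\Z/n\Z)$ be the image of $\Gal(\Qbar/\Q)$ acting on $E[n]$. The following statement collects results of \cite{Se,Ma,BPR,Zy,B1,B2,LL,FL}. For the assertions in (e) see \cite{DGJ} and the tables of \cite{GJN}; for the last sentence see \cite{RSZB}.

\begin{theorem}\label{images}
Let $E/\Q$ be non-CM and let $p\ge5$ be a prime with $G_E(p)\ne\GL_2(\F_p)$. One of the following holds.
\begin{enumerate}
\item[(a)] $p\in\{5,7,13\}$ and $E$ has a rational $p$-isogeny.
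\item[(b)] $p\ne13,17$, and $G_E(p)$ is the normalizer of a non-split Cartan subgroup, or $p=5$ and it has index $3$ in such a normalizer.
\item[(c)] $p\in\{5,7\}$ and $G_E(p)$ is the normalizer of a split Cartan subgroup.
\item[(d)] $p=5$ and $G_E(5)$ has order $96$ and projective image $S_4$.
\item[(e)] $j$ is one of ten values, $p$ is the only non-surjective prime $\ge5$, and $p=7$, $11$, $13$, $17$ or $37$. The degree of a point of order $p$ is a multiple of $1$, $5$, $3$, $8$ or $12$ respectively. The image is reducible for $p=11,17,37$, and has projective image $S_4$ for $p=13$.
\end{enumerate}
Moreover, $G_E(p^2)$ never lies in the normalizer of a split Cartan subgroup.
\end{theorem}

In cases (a)--(d) we call $p$ \emph{Borel}, \emph{non-split}, \emph{split} and \emph{octahedral} for $E$.

\begin{lemma}\label{surj}
If $p\ge5$ and $G_E(p)=\GL_2(\F_p)$, the image of Galois in $\prod_q\GL_2(\Z_q)$ contains the factor $\SL_2(\Z_p)$. Hence $\iota(P)=\iota(P-P_p)$ for every torsion point $P$.
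\end{lemma}

\begin{proof}
By Theorem \ref{images}, $\mathrm{PSL}_2(\F_p)$ is not a composition factor of the image at any other prime. It is therefore one of the subgroup acting trivially away from $p$. The commutator subgroup of the latter maps onto $\SL_2(\F_p)$, so it equals $\SL_2(\Z_p)$ by Serre's lifting lemma. This group is transitive on the points of order $p^k$.
\end{proof}

For $p\ge5$ let $e_p\in\{1,2,3,4,6\}$ be the degree of the least extension of $\Q_p^{\rm nr}$ over which $E$ is semistable. The words ordinary, supersingular and multiplicative will refer to the reduction over that extension. Unless $E$ is multiplicative at $p$, inertia acts on the prime-to-$p$ torsion through a cyclic group of order $e_p$, faithfully and with determinant $1$ on each $E[q]$ with $q$ odd. We have $e_p\mid p+1$ if $E$ is supersingular at $p$, and $e_p\mid p-1$ otherwise.

Let $\sigma_p$ generate a Sylow $2$-subgroup of an inertia group at $p$. Then
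\begin{equation}\label{sigma}
\sigma_p^2=\pm1\ \text{ on the torsion prime to $2p$, and }\ \sigma_p=\pm1\ \text{ there if }e_p\ne4.
\end{equation}
The next lemma is close to results of \cite{FL,Fu}. It allows CM curves.

\begin{lemma}\label{local}
Let $p\ge5$ with $p\nmid|G_E(p)|$, so that inertia at $p$ acts on $E[p]$ through a cyclic group $\langle g\rangle$.
\begin{enumerate}
\item If $E$ is not supersingular at $p$, the eigenvalues of $g$ lie in $\F_p$ and their ratio has even order. This order is $2$ only if $p=7$.
\item If $E$ is supersingular at $p$ and $P$ has order $p^k$, the ramification index of $\Q_p(P)$ is a multiple of $J(p^k)/3$, and of $J(p^k)$ if $3\nmid e_p$. Moreover $v_p(j)\ge4$ if $3\mid e_p$, and $v_p(j-1728)\ge3$ if $e_p=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inertia acts through $\omega\psi$ and $\psi^{-1}$, where $\omega$ is the cyclotomic character and $\psi$ is a power of $\omega$ of order $e_p$. The ratio $\omega\psi^2$ is an odd power of $\omega$. If it has order $2$, then $\omega^2=\psi^{-4}$ has order dividing $3$, so $p=7$.

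(2) Take a model with good reduction, and let $h$ be the valuation of its Hasse invariant, with $v(p)=1$ and truncated at $1$. If $e_p\le2$ then $h=1$. If $3\mid e_p$ then $h=\min(1,v_p(j)/3)$, and $j=0$ or $3\nmid v_p(j)$. If $e_p=4$ then $h=\min(1,v_p(j-1728)/2)$, and $j=1728$ or $v_p(j-1728)$ is odd.

If $h<1$, then $h\in\{1/3,1/2,2/3\}$, and the Newton polygon of $[p]$ on the formal group gives $p$-torsion points of valuation $h/(p^2-p)$. This contradicts $p\nmid|G_E(p)|$. So $h=1$, which proves the assertions on $j$, and the points of order $p^k$ have valuation $1/J(p^k)$. On a model over $\Q_p$, the function $x/y$ therefore has valuation $1/J(p^k)-a/e_p$ at $P$, for some $a\in\Z$. As $24\mid J(p^k)$, the denominator of this number is $J(p^k)$, or possibly $J(p^k)/3$ when $3\mid e_p$.
\end{proof}

Let $p$ be non-split. We shall often use the following fact:
\begin{equation}\label{trace}
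\text{an element of $G_E(p)$ with distinct eigenvalues in $\F_p$ has trace $0$.}
\end{equation}
By Lemma \ref{local}, $E$ is then supersingular at $p$ unless $p=7$. Let $K_p$ be the quadratic field over which the image lies in the Cartan subgroup. It is imaginary, because complex conjugation has eigenvalues $1,-1$. If $\ell\ne p$ and $v_\ell(j)<0$, the Tate curve gives
\begin{equation}\label{tate}
\ell\equiv\pm1\pmod p\qquad\text{and}\qquad p\mid v_\ell(j).
\end{equation}
If $v_\ell(j)\ge0$, a Frobenius element at $\ell$ has characteristic polynomial $X^2-aX+\ell$ on the prime-to-$\ell$ torsion, with $a\in\Z$ and $a^2\le4\ell$ \cite{SeT}.

\section{Isogenies}

\begin{theorem}\label{isog}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}
\item {\rm\cite{Ma,Ke}} A rational cyclic isogeny has degree at most $19$, or degree in $\{21,25,27,37,43,67,163\}$.
\item {\rm\cite{Vu}} If $E$ is non-CM, it has no cyclic isogeny of degree $35$, $65$ or $91$ over a quadratic field.
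\item {\rm\cite{Gr,GRSS}} If $E$ is non-CM with a rational $p$-isogeny, $p\ge5$, the index of its $p$-adic image is prime to $p$, unless $p=5$ and the isogeny class contains a cyclic $25$-isogeny. In that case the index is not divisible by $25$, and the image contains $1+25M_2(\Z_5)$.
\end{enumerate}
\end{theorem}

Suppose that $E[p]$ is reducible, $p\ge5$, and let $P$ have order $p$. One of the two characters of $E[p]$ becomes trivial over $\Q(P)$. We call it the \emph{character of $P$}. Over the field it cuts out, $E$ or a $p$-isogenous curve has a point of order $p$.

\begin{lemma}\label{borel}
Suppose that $E[p]$ is reducible, $p\ge5$. If $E$ is supersingular at another prime $q\ge5$, then $e_q\le2$.
\end{lemma}

\begin{proof}
A character of $E[p]$ has order $e_q$ on inertia at $q$. So $e_q\mid q-1$ by class field theory, while also $e_q\mid q+1$.
\end{proof}

\section{Degrees of $\mathcal P$-primary torsion points}

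Until \S\ref{cm} the curve $E/\Q$ is non-CM.

\subsection{$p$-primary points}

\begin{lemma}\label{vertical}
Let $P$ have order $p^k$ with $p\ge5$. Then $p^{2k-2}\mid\deg P$, unless $p=5$, $k\ge2$ and the isogeny class of $E$ contains a cyclic $25$-isogeny. In that case $5^{2k-3}\mid\deg P$.
\end{lemma}

\begin{proof}
The product of $\deg P$ and the index of the $p$-adic image is a multiple of $J(p^k)$. With Theorem \ref{isog}(3), this settles the surjective and the reducible cases. Otherwise $E[p]$ is absolutely irreducible and $p\nmid|G_E(p)|$. By Lemma \ref{local} we may assume that $E$ is not supersingular at $p$.

Let $1+p\mathfrak g$ be the kernel of $G_E(p^2)\to G_E(p)$. Wild inertia provides an idempotent of rank one in $\mathfrak g$, and averaging its conjugates gives $1\in\mathfrak g$. Suppose that $\mathfrak gv\ne\F_p^2$ for some $v\ne0$. Then all conjugates of $v$ are eigenvectors of $\mathfrak g$. So $G_E(p)$ permutes two lines, and $\mathfrak g$ is their diagonal algebra. By the Schur--Zassenhaus theorem $G_E(p^2)$ normalizes a split Cartan subgroup, contrary to Theorem \ref{images}.

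Thus $\mathfrak gv=\F_p^2$ for all $v\ne0$. Taking $p$-th powers, we see that the kernel of $G_E(p^k)\to G_E(p)$ has orbits of size $p^{2k-2}$ on the points of order $p^k$.
\end{proof}

\subsection{Points supported at non-split primes}\label{ns}

Let $S$ be a finite set of non-split primes $p\ge11$, with product $M$. In this subsection and the next two we prove the following.

\begin{proposition}\label{key}
Let $P$ be a point whose order has $S$ as its set of prime factors. Then either $\iota(P)=1$, or all the following hold: $\iota(P)=2$; $j$ is an integer with $10^{11}<|j|<10^{50}$; and $S$ contains three primes $p\equiv3\pmod4$, each with $p\ge19$ and $e_p=4$, whose product is less than $3\cdot10^6$.
\end{proposition}

Fix a complex conjugation $c$. For $p\in S$ identify $E[p]$ with $\F_{p^2}$, so that the Cartan subgroup is $C_p=\F_{p^2}^\times$ and $c$ acts by $z\mapsto\bar z$. Let $\kappa_p$ be the quadratic character of $G_E(p)$ given by $\kappa_p(g)=\eta(\Nm(gz)/\Nm z)$, for any $z\ne0$. Let $n>1$ divide $M$.
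\begin{itemize}
\item There is a \emph{quadratic relation of level $n$} if $\prod_{p\mid n}\kappa_p$ is trivial on $G_E(n)$. We then put $r=2$ and $\theta_p=\eta\circ\Nm$.
\item There is a \emph{cubic relation of level $n$} if $3\mid e_p$ for all $p\mid n$ and there are characters $\theta_p$ of $C_p/\F_p^\times$, of order $3$, such that $G_E(n)\subseteq\ker(\prod\theta_p)\cdot\langle c\rangle$. We then put $r=3$.
\end{itemize}
In both cases $\theta=\prod_{p\mid n}\theta_p$ is also a function on the cyclic subgroups of order $n$ of $E$.

\begin{lemma}\label{relations}
Suppose that there is no cubic relation and that there are $2^a-1$ quadratic ones. Then $\iota(P)\mid2^a$.

The level of a cubic relation has at least two prime factors, all $\equiv2\pmod3$. The level of a quadratic relation has at least three, all with $e_p=4$ and $p\equiv3\pmod4$. In either case $n\ge253$.
\end{lemma}

\begin{proof}
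Adjoin the components $P_p$ one at a time. The field generated by the earlier ones has ramification indices dividing $12$ at $p$. By Lemma \ref{local}(2), $v_l(\iota(P))\le0$ for every prime $l\ge5$. For $l=2,3$ we may replace $P$ by a multiple of order $M$. Put $G=G_E(M)$ and $C=\prod C_p$. Elements of $G_E(p)\setminus C_p$ have order at most $2(p-1)<(p^2-1)/3$. So inertia at $p$ acts on $E[p]$ through a subgroup of $C_p$ of index $1$ or $3$.

If $G$ contains the Sylow $3$-subgroup of $C$, which is normal and acts freely on the points of order $M$, then $v_3(\iota(P))\le0$. Otherwise some cubic character $\theta=\prod\theta_p$ of $C$ is trivial on $G\cap C$. As $G/(G\cap C)$ has exponent $2$, we can choose $\theta$ with $G$-stable kernel. If $3\nmid e_p$, inertia at $p$ shows that $G$ contains the Sylow $3$-subgroup of $C_p$, so $\theta_p=1$. Let $n$ be the product of the $p$ with $\theta_p\ne1$. For these primes $3\mid e_p\mid p+1$, and $G$ acts on $\theta_p$ through the character of $K_p$. So the fields $K_p$ with $p\mid n$ coincide, and we have a cubic relation. Its level is not prime, by Theorem \ref{images}(b).

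Let $A_p$ be the Sylow $2$-subgroup of $C_p$. It has order at least $8$ and is generated by $\sigma_p$. By \eqref{sigma}, the element $\sigma_p^4$ shows that $G\supseteq A_p^4\ni-1$ for each $p$. The elements $\sigma_p^2$ then show that $G\supseteq\prod A_p^2$. On $C/C^2$ the group $G$ acts by translation through $(\kappa_p)_p$, whose image has index $2^a$. Hence $v_2(\iota(P))\le a$.

Finally let $p$ divide the level $n$ of a quadratic relation. Since $\kappa_p(\sigma_p)=-1$, there is another prime $q\mid n$ with $\kappa_q(\sigma_p)=-1$. On $E[q]$ the element $\sigma_p$ has determinant $1$, so it lies outside $C_q$. Thus $e_p=4$ and $p\equiv3\pmod4$. Choose a Frobenius element at $p$ whose image $\phi$ lies in $C_q$. From $\phi\sigma_p\phi^{-1}=\sigma_p^p=-\sigma_p$ we get $\bar\phi=-\phi$. So $-p=\phi^2$ is a non-square in $\F_q$, and $p$ is a square modulo $q$, because $q\equiv3\pmod 4$ as well. If $n=pq$, then also $q$ is a square modulo $p$, against quadratic reciprocity.

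Since $17\notin S$, the least possible level is $11\cdot23=253$.
\end{proof}

\subsection{A relation forces $j$ to be an integer}

Fix a relation of level $n$. Let $\cG=\prod_{p\mid n}\PGL_2(\F_p)$, let $T$ be its diagonal subgroup, and put $u=\mat1101$, $s=\mat0{-1}10$. Let $X/\Q$ be the compactified modular curve of elliptic curves with a basis of the $n$-torsion up to scalars. It is not geometrically connected. The group $\cG$ acts on it over $\Q$, and $X/T\simeq X_0(n^2)$.

Call an irreducible representation $\pi=\bigotimes\pi_p$ of $\cG$ \emph{primitive} if each $\pi_p$ has dimension $>1$ and no non-zero vector fixed by a Borel subgroup. Each primitive $n$-th root of unity $\zeta$ is then a simple eigenvalue of $u$. The space $\pi^T$ is a line, spanned by a sum $v_T=\sum_\zeta v_\zeta$ of unit eigenvectors for these eigenvalues. Define $\sg(\pi)=\pm1$ by $sv_T=\sg(\pi)v_T$.

\begin{lemma}\label{nonvanishing}
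Let $\pi$ be primitive with $\sg(\pi)=-1$. There is a newform $f\in S_2(\Gamma_0(n^2))$ with $L(f,1)\ne0$ whose pull-back to $X$ generates a $\cG$-module isomorphic to $\pi$.
\end{lemma}

\begin{proof}
Put $t=us$, an element of order $3$. We first show that $v_T\notin\pi^s+\pi^t$. Otherwise $v_T=w'+2w$ with $sw'=w'$ and $tw=w$. Then $sw=u^{-1}w$, and applying $1-s$ gives $(1-u^{-1})w=v_T$. Decompose $w=\sum w_\zeta$ into eigenvectors of $u$, and put $d_\zeta=|1-\zeta|$. We have $\|w_\zeta\|=1/d_\zeta$ for primitive $\zeta$, and $w_\zeta=0$ for the other $\zeta\ne1$.

On the standard fundamental domain $\mathcal F$ define
$$W(x+iy)=\sum_\zeta e^{-d_\zeta\max(y-1,0)}\Big(\big(\tfrac12+x\big)+\big(\tfrac12-x\big)\zeta^{-1}\Big)w_\zeta .$$
The values on the vertical sides are matched by $u$. On the arc, $W=(\frac12+x)w+(\frac12-x)sw$, so $W(-1/z)=sW(z)$. Hence $W$ extends to a bounded, locally Lipschitz, $\SL_2(\Z)$-equivariant function on the upper half plane. Its coordinates are $\Gamma(n)$-invariant. They have mean zero, because $\pi$ has no $\SL_2(\Z)$-invariant vector. Selberg's bound \cite{Sel} for the spectrum of $\Gamma(n)$ gives
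$$\frac3{16}\int_{\mathcal F}\|W\|^2\frac{dx\,dy}{y^2}\le\int_{\mathcal F}\big(\|\partial_xW\|^2+\|\partial_yW\|^2\big)\,dx\,dy .$$

The part of $\mathcal F$ below $y=1$ has Euclidean area less than $0.05$. So the right side is at most
$$\sum_{a=1}^{n-1}\Big(\frac1{2\sin(\pi a/n)}+0.05\Big)\le\frac n\pi\log\frac{4n}\pi+0.05n ,$$
where we used convexity to compare with the integral over $[\frac12,n-\frac12]$. On the left keep only $\zeta=e^{\pm2\pi i/n}$, for which $d_\zeta\le2\pi/n<0.025$. Since $\int_1^\infty e^{-0.05(y-1)}y^{-2}dy>0.86$, the left side exceeds $\frac3{16}\cdot2\cdot0.85\cdot n^2/(4\pi^2)>0.008n^2$. This is impossible for $n\ge253$.

By Manin's presentation \cite{Man},
$$H_1(X(\C),\text{cusps};\C)=\C[\cG]\big/\big((1+s)\C[\cG]+(1+t+t^2)\C[\cG]\big),$$
the elements of $\cG$ corresponding to the translates of $\{0,\infty\}$. Let $\mathbf e$ be the $\pi$-component of the class of $\sum_{g\in T}g$. It is non-zero by what we have proved. Its boundary vanishes, because $v_T$ and $sv_T$ have no $u$-invariant component. The characters of $\cG$ are real, so $\mathbf e$ is a real class. It therefore pairs non-trivially with a holomorphic differential. We may take this differential to be $T$-invariant, and to lie in a copy of $\pi$ inside the automorphic representation of one newform $f$.

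The level of $f$ divides $n^2$. If it were not divisible by $p^2$, the local representation at $p$ would have an Iwahori-fixed vector, and $\pi_p$ would be trivial or Steinberg. So $f$ has level $n^2$, our differential is a multiple of its pull-back, and the pairing is a multiple of $L(f,1)$.
\end{proof}

Let $\ell$ be a prime not dividing $|\cG|$. Representations of $\cG$ over $\overline\F_\ell$ then correspond to complex ones, and the usual models are valid over $\overline\F_\ell$.

\begin{lemma}\label{whittaker}
Let $U$ be a conjugate of $\langle u\rangle$ in $\cG$, and $\psi:U\to\overline\F_\ell^\times$ a faithful character. There are a primitive $\pi$ over $\overline\F_\ell$ with $\sg(\pi)=-1$, and a $G_E(n)$-invariant vector in $\pi$ with non-zero $\psi$-component.
\end{lemma}

\begin{proof}
Rescale each identification $E[p]=\F_{p^2}$ so that $U$ fixes $1$. Use the basis $1,\sqrt\epsilon$, with $\epsilon$ a non-square of $\F_p$. Then $U=\langle u\rangle$, and we regard $\psi$ as an additive character.

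\emph{Principal series.} Let $\mu=\prod\mu_p$ be a character of $(\Z/n\Z)^\times$ with all $\mu_p\ne1$. Consider the functions $\phi$ on points of order $n$ with $\phi(az)=\mu(a)^2\phi(z)$, under the action $(g\phi)(z)=\mu(\det g)\phi(g^{-1}z)$. This space has a unique primitive constituent, and $\psi$ occurs only there. Its $T$-fixed vector is $\mu(xy)$, in coordinates $z=x+y\sqrt\epsilon$, so its sign is $\mu(-1)$. The $\psi$-component of $\phi$ is non-zero exactly when $\sum_x\phi(x+\sqrt\epsilon)\psi(x)\ne0$.

We claim the following. Let $p\mid n$, and let $\alpha\ne0$ and $\beta$ be in $\overline\F_\ell$, with $\beta=0$ if $r=2$. Then there is $\mu_p\ne1$, of either prescribed parity, such that
\begin{equation}\label{sum}
\sum_{x\in\F_p}\mu_p(x^2-\epsilon)\,(\alpha\theta_p+\beta\theta_p^{-1})(x+\sqrt\epsilon)\,\psi(x)\ne0 .
\end{equation}
Write the sum as $\sum_{y\ne0}\mu_p(y)R(y)$, where $R(y)$ collects the terms with $x^2=\epsilon+y$. If the claim fails, one of the functions $R(y)\pm R(-y)$ is constant. For at least $(p-5)/4>1$ values of $y$, both $\epsilon+y$ and $\epsilon-y$ are non-squares. So the constant is $0$.

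For at least $(p-3)/2$ values of $x$, the element $2\epsilon-x^2$ is a non-square. For these $R(\epsilon-x^2)=0$, hence $R(x^2-\epsilon)=0$. With $\vartheta=\theta_p(x+\sqrt\epsilon)$, this reads
$$(\alpha\vartheta+\beta\vartheta^{-1})\psi(2x)+(\alpha\vartheta^{-1}+\beta\vartheta)=0 .$$
If $\beta\ne-\alpha$, each value of $\vartheta$ allows at most one $x$, so there are at most $3$ solutions. If $\beta=-\alpha$, the equation forces $\vartheta=1$, which holds for $(p-2)/3$ values of $x$. Both numbers are less than $(p-3)/2$, and the claim follows.

\emph{The case $r=3$.} For odd $\mu$, the function $(\mu\circ\Nm)(\theta-\theta^{-1})$, in the original coordinates, is fixed by $\ker\theta$ and by $c$. After rescaling it becomes $(\mu\circ\Nm)(\alpha_0\theta+\beta_0\theta^{-1})$ with $\alpha_0\ne0$. Apply \eqref{sum} with $(\alpha,\beta)=(1,0)$ at all primes but one. The $\psi$-component is then a sum of the form \eqref{sum} at the remaining prime. There we choose the parity that makes $\mu$ odd.

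\emph{The case $r=2$.} At all primes but one, choose an even $\mu_p$ satisfying \eqref{sum}. The vector $(\mu_p\circ\Nm)\theta_p$ transforms under $G_E(p)$ by $\kappa_p$, and the sign is $+1$. At the remaining prime $p$ it suffices to find a primitive representation of sign $-1$, with a $\kappa_p$-eigenvector whose $\psi$-component is non-zero.

Let $\nu$ be a character of $C_p/\F_p^\times$ with $\nu^2\ne1$ and $\nu(\sqrt\epsilon)=1$. The cuspidal representation attached to $\nu$ has a model on the functions on $\F_p^\times$ (see \cite{PS}), with
$$\big(\mat ax01v\big)(y)=\psi(xy)v(ay),\qquad (sv)(y)=-\frac1p\sum_{t\in C_p}\psi(\Tr t)\,\nu(t)\,v(\Nm(t)/y).$$
The $T$-fixed vector is the constant $1$, and $s1=-\nu(\sqrt\epsilon)=-1$. Choose $\lambda\in\F_{p^2}$ with $4\Nm\lambda=\epsilon$, and put
$$v(y)=\sum_{z\in C_p/\F_p^\times}\nu(z)\,\psi\big(y\Tr(\lambda z/\bar z)\big).$$
This function is even, so it is fixed by $\diag(1,-1)$.

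Let $x\in\F_p$ and $m=x^2-\epsilon$. Substituting $z/t$ for $z$, and writing $\xi=\lambda z/\bar z$, we get
$$(su^xv)(y)=-\frac1p\sum_z\nu(z)\sum_{t\in\F_{p^2}}\psi\Big(\Tr t+\frac{x\,t\bar t+\Tr(\xi\bar t^{\,2})}y\Big).$$
The term $t=0$ may be included because $\sum\nu(z)=0$. The quadratic form in the numerator has discriminant $4\epsilon m$, and the critical point of the argument is $t=y(2\xi-x)/m$. So the inner sum equals $-p\,\eta(m)\,\psi(y(\Tr\xi-x)/m)$, and
$$(su^xv)(y)=\eta(m)\,\psi(-xy/m)\,v(y/m).$$
The matrix of $x+\sqrt\epsilon$ is $u^x\diag(m,1)su^x$, which therefore multiplies $v$ by $\eta(m)$. Thus $v$ is a $\kappa_p$-eigenvector.

Its $\psi$-component is $v(1)$. The function $z\mapsto\psi(\Tr\xi)+\psi(-\Tr\xi)$ is invariant under $z\mapsto z\sqrt\epsilon$ and takes at least $(p+1)/4\ge3$ values. So it is not a combination of the two characters with $\nu^2=1$. Hence $v(1)\ne0$ for some allowed $\nu$.
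\end{proof}

\begin{proposition}\label{integral}
If there is a relation, then $j\in\Z$.
\end{proposition}

\begin{proof}
Suppose that $v_\ell(j)<0$. Then $\ell\nmid n$, and $\ell\nmid|\cG|$ by \eqref{tate}. The Tate parameter is $\varpi^n$ with $\varpi\in\Qbar_\ell$ and $v(\varpi)\ge v(\ell)=1$. The basis $(\zeta_n,\varpi)$ of $E[n]$ defines a point $x\in X(\Qbar_\ell)$. It lies in the residue disc of a cusp $x_0$, at the value $\varpi$ of the local parameter $z=q^{1/n}$. Let $\overline G\subseteq\cG$ be the image of $G_E(n)$ in this basis. The divisor $\sum_{h\in\overline G}hx$ is defined over $\Q$.

Expand differentials at $x_0$ as $\omega=\sum_{k\ge1}a_k(\omega)z^{k-1}dz$. The functional $a_1$ transforms under the stabilizer of $x_0$ by a faithful character $\psi$. Identify $\C$ with $\Qbar_\ell$. Take $\pi$ from Lemma \ref{whittaker} and $f$ from Lemma \ref{nonvanishing}, and let $\omega_f$ be the pull-back of $f$ to $X$.

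Since $X$ has good reduction at $\ell$, all elements of the lattice $\Lambda=\overline\Z_\ell[\cG]\,\omega_f$ have integral expansions. The reduction of $\Lambda$ is $\pi$. The functional $a_1$ is non-zero on this reduction, because $f$ is normalized and $\cG$ is transitive on the cusps. So $a_1$ detects the $\psi$-component. Lifting the vector of Lemma \ref{whittaker} and averaging, we obtain $\omega\in\Lambda^{\overline G}$ with $a_1(\omega)$ a unit.

As $L(f,1)\ne0$, the quotient $A_f$ of $J_0(n^2)$ has finitely many rational points \cite{KL}. For $g\in\cG$ the map $X\xrightarrow{g}X\to X_0(n^2)\to A_f$ is defined over $\Q$. By this and the Manin--Drinfeld theorem, it sends $\sum_h(hx-hx_0)$ to a torsion point. Hence the $\ell$-adic integral from $x_0$ to $x$ of $\sum_hh^*g^*\omega_f$ vanishes. These differentials span $\Lambda^{\overline G}$, so
$$\sum_{k\ge1}a_k(\omega)\,\varpi^k/k=0 .$$
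Since $\ell$ is odd and $v(\varpi)\ge1$, the first term has smaller valuation than all the others. This is a contradiction.
\end{proof}

\subsection{The size of $j$}

Put $h(z)=-\log\big(|q\prod_{k\ge 1}(1-q^k)^{24}|\,(\Im z)^6\big)$, with $q=e^{2\pi iz}$. This function is $\SL_2(\Z)$-invariant. For $\Im z\ge\sqrt3/2$ it differs from $2\pi\Im z-6\log\Im z$ by at most $25|q|$. It follows that $h>6$ everywhere, and that
\begin{equation}\label{hlow}
h(z)\ge2\pi\Im z-6\log(1+\Im z)\qquad\text{for all }z.
\end{equation}

Write $E(\C)=\C/(\Z+\Z\tau)$ with $\tau\in\mathcal F$, and put $y=\Im\tau$. We shall use the isogeny estimate of Furio \cite[Theorem 5.1]{Fu}, which for our set $S$ of non-split primes implies
\begin{equation}\label{furio}
M<1454\cdot2^{|S|}\Big(h_{\mathcal F}(E)+2\log M+\tfrac32\max(0,\log y)+1.38\Big).
\end{equation}
Here $h_{\mathcal F}$ is the stable Faltings height in Deligne's normalization. For $j\in\Z$ it equals $\frac1{12}h(\tau)-\frac12\log4\pi$.

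\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{relations} we may assume that there is a relation, of level $n$. Then $j\in\Z$. The integral points of $X_{\rm ns}^+(11)$ are CM points \cite{ST}, so all primes of $S$ are at least $19$. By Lemma \ref{local}, $n^4\mid j$ if $r=3$, and $n^3\mid j-1728$ if $r=2$. Thus $|j|>10^{11}$. Consequently $y>4$, $2\Re\tau\in\Z$, and $\big|\log|j|-2\pi y\big|<0.01$.

Let $\Omega$ be the set of cyclic subgroups $Z$ of order $n$ with $\theta(Z)=\theta(Z_0)$, where $Z_0=\langle1/n\rangle$. This set is Galois-stable. For $r=2$ that is clear. For $r=3$, the group $Z_0$ is stable under $c$, so $\theta(Z_0)=1$.

Let $d_Z$ be the product of the primes at which $Z$ differs from $Z_0$. Then $E/Z$ has a modulus $\tau_Z$ with imaginary part $ny/d_Z^2$. Hence
$$\sum_Z\big(\theta(Z)/\theta(Z_0)\big)^i\,\Im\tau_Z=\begin{cases}y\prod_{p\mid n}(p+1)&\text{if }i=0,\\ y\prod_{p\mid n}(p-1/p)&\text{if }0<i<r,\end{cases}$$
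and the mean of $\Im\tau_Z$ over $\Omega$ is $\bar y=y\big(1+(r-1)\varphi(n)/n\big)$.

Let $u_Z=\Delta(E/Z)/\Delta(E)$, computed with differentials that correspond under the isogeny. Then $h(\tau_Z)=h(\tau)+6\log n-\log|u_Z|$. Since $E$ has potentially good reduction everywhere, $u_Z$ is an algebraic integer. So $\prod_{Z\in\Omega}u_Z$ is a non-zero rational integer, and the mean of $h(\tau_Z)$ over $\Omega$ is at most $h(\tau)+6\log n$. By \eqref{hlow} and convexity,
$$2\pi\bar y-6\log(1+\bar y)\le2\pi y-6\log y+0.01+6\log n.$$
As $(1+\bar y)/y\le3.25$, we obtain
\begin{equation}\label{runge}
2\pi y\,(r-1)\,\frac{\varphi(n)}n\le6\log n+7.1 .
\end{equation}

Suppose that $M\ge3\cdot10^6$. The bracket in \eqref{furio} is at most $0.88y+0.12+2\log M$. By \eqref{runge} this is at most $3(M/\varphi(M))\log M$. Also $2p/(p-1)\le p^{0.254}$ for $p\ge19$. So $M^{0.746}<4362\log M$, which is false. Therefore $M<3\cdot10^6$, and in particular $|S|\le4$.

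Let $r=3$. From $n^4\mid j$ and \eqref{runge} we get $(4\varphi(n)/n-3)\log n<3.6$. The primes dividing $n$ are among $23,29,41,47,\dots$. If there are two of them, then $\varphi(n)/n>0.92$ and $\log n>6.5$. If there are three or four, then $\varphi(n)/n>0.88$ and $\log n>10$. Both cases are impossible, so there is no cubic relation.

Thus $r=2$, and \eqref{runge} gives $|j|<10^{50}$. The product of two different quadratic relations is a third one. A set with at most four elements has no two distinct subsets of size $\ge3$ whose symmetric difference also has size $\ge3$. So the relation is unique, and $\iota(P)\mid2$ by Lemma \ref{relations}.
\end{proof}

\begin{remark}
The same inequalities exclude a quadratic relation whose primes all exceed $100$. So the exceptions in Theorems \ref{main2} and \ref{main3} disappear if all integral points of $X_{\rm ns}^+(p)$ are CM for $19\le p<100$. This is asserted in \cite{BBM}. A gap in that proof is pointed out in \cite{Fu}, and we do not use it.
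\end{remark}

\subsection{The primes $5$, $7$ and $13$}

We keep $S$ and $M$, allowing $S=\emptyset$. For a point $P_p$ of order $p\in\{5,7,13\}$ and a field $F=\Q(E[M'])$ with $p\nmid M'$, let $\lambda_p$ be the $\{2,3\}$-part of $(p^2-1)/[F(P_p):F]$. We need the following remark.
\begin{equation}\label{cubic}
\parbox{0.85\textwidth}{If $M'$ is squarefree and its primes are non-split, apart from possibly a non-surjective prime $5$, then every cyclic cubic subfield of $F$ lies in $\Q(\zeta_{M'})$.}
\end{equation}
Indeed, for these primes $q$, no chief factor of order $3$ of $G_E(q)$ inside $\SL_2(\F_q)$ is central.

\begin{lemma}\label{loss}
\begin{enumerate}
\item If $5$ is octahedral and $M'$ is a product of distinct non-split or Borel primes, then $\lambda_5=1$.
\item Let $M'=M$. If $5$ is non-split, then $\lambda_5\mid3$. If $5$ is split, then $\lambda_5\mid12$, and $\lambda_5\mid6$ when $e_5\ne4$.
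\item Let $M'=M$, or $M'=5M$ with $5$ non-surjective. If $7$ is split, then $\lambda_7\mid8$. If $7$ is non-split, then $\lambda_7\mid4$, and $\lambda_7\mid2$ when $e_7\ne4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\Gal(\Qbar/F)$ in $G_E(p)$. It is a normal subgroup. In each case we find subgroups of $\Gamma$ acting freely on the non-zero vectors.

(1) The commutator subgroup of $\Gal(F/\Q)$ is abelian and is inverted by $c$. So $\Gamma$ contains the second derived group $Q_8$ of $G_E(5)$, and every totally real Galois subfield of $F$ is abelian. The $S_3$-subfield of $\Q(E[5])$ contains $\sqrt5$, so it is totally real and is not contained in $F$. Hence $3$ divides $|\Gamma|$, and $\Gamma$ contains $G_E(5)\cap\SL_2(\F_5)$, of order $24$.

(2) If $E$ is supersingular at $5$, then $\sigma_5$ has order $8$ on $E[5]$ and acts as $\pm1$ on $E[M]$. Correcting the sign by powers of the $\sigma_q^4$, $q\in S$, we get an element of order $8$ in $\Gamma$. Otherwise $5$ is split, and $\sigma_5$ is diagonal with eigenvalue ratio of order $4$. If $e_5\ne4$, its commutator with an antidiagonal element lies in $\Gamma$, by \eqref{sigma}, and generates $\langle\diag(2,3)\rangle$. If $e_5=4$, the same argument with $\sigma_5^2$ gives $-1\in\Gamma$.

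(3) By \eqref{cubic}, $\det\Gamma$ has order divisible by $3$. Being normal, $\Gamma$ then contains the scalars of order $3$. If $E$ is supersingular at $7$, then $\sigma_7$ has order $16$ on $E[7]$, so $7$ is non-split. In this case $\sigma_7^4\in\Gamma$, and $\sigma_7^2\in\Gamma$ if $e_7\ne4$. Otherwise $e_7\ne4$, and $\sigma_7$ has eigenvalues $1,-1$. Its commutators lie in $\Gamma$. They include $-1$ in the split case, and the subgroup of order $8$ of the Cartan subgroup in the non-split case.
\end{proof}

\begin{lemma}\label{character}
Let $p$ be Borel and let $\chi$ be the character of $P_p$. Let $M'$ be a product of distinct non-split primes.
\begin{enumerate}
\item If $\chi$ has order divisible by $4$, then $[F(P_p):F]$ is even.
\item If $\chi$ has order divisible by $3$, then $3\mid[F(P_p):F]$, unless $7\mid M'$ and the cubic part of $\chi$ has conductor $7$.
\end{enumerate}
\end{lemma}

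\begin{proof}
By Lemma \ref{borel}, $e_q\le2$ at each supersingular $q\mid M'$. So $\sigma_q^2$ is killed by $\chi$, and it generates the factor $A_q^2$ in $G_E(M')$, where $A_q$ is again the Sylow $2$-subgroup of the Cartan subgroup. If $q=7$ is not supersingular, the commutators of $\sigma_7$ generate $A_7^2$. The quotient of $G_E(M')$ by $\prod A_q^2$ has no element of order $4$. Hence the $2$-part of $\chi$ is not trivial over $F$, which proves (1).

The cubic part of $\chi$ is unramified at the supersingular $q\mid M'$. So (2) follows from \eqref{cubic}.
\end{proof}

\begin{proposition}\label{noncm}
Let $P$ have order $N$ prime to $6$. Then either $\iota(P)\mid J(b)/\delta$ for some pair in \eqref{table} with $b\mid N$, or $N$ is exceptional and $\iota(P)=2$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of non-surjective primes dividing $N$. By Lemma \ref{surj} we may replace $P$ by $P_\Sigma$. Case (e) of Theorem \ref{images} follows from Lemma \ref{vertical}. In the other cases $\Sigma\subseteq\{5,7,13\}\cup S$, where $S$ is the set of non-split primes $\ge11$ in $\Sigma$. If $\Sigma=S$ we apply Proposition \ref{key}, noting that $J(b)/\delta$ is even for $b>1$. Assume from now on that $\Sigma\ne S$.

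Let $l\ge5$ be prime. Adjoining the components at $S$ last, as in Lemma \ref{relations}, and using Lemma \ref{vertical}, we find $v_l(\iota(P))\le0$, with two exceptions. If $5$ is Borel and $25\mid N$, then $v_5(\iota(P))\le1$. If $13\in\Sigma$, then $v_7(\iota(P))\le1$.

By Theorem \ref{isog}, a Borel prime in $\Sigma$ excludes any other Borel or split prime. Let $\lambda$ be the $\{2,3\}$-part of $\iota(P)$. It remains to prove that:
\begin{itemize}
\item if $13\in\Sigma$, then $\lambda\mid8$ or $\lambda\mid6$;
\item otherwise $\lambda\mid48$, and $\lambda\mid24$ if $7\notin\Sigma$ or if $5\in\Sigma$ is Borel.
\end{itemize}
For this we may assume that $P$ has squarefree order. Adjoin $P_S$ first and then the other components in any order. Then $\lambda$ divides $\iota(P_S)\prod\lambda_p$, where each $\lambda_p$ is taken relative to the division field of the preceding primes. If some prime is Borel, then $\iota(P_S)=1$, by Lemma \ref{borel} and Proposition \ref{key}. Below, $\chi$ is the character of $P_p$ for the Borel prime $p$.

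\smallskip\noindent$\bullet$ \emph{No prime of $\Sigma$ is Borel.} Use the order $5,7$. If $e_5=4$, a Frobenius element at $5$ has trace $\pm2$ or $\pm4$. Its characteristic polynomial is then irreducible modulo $7$ with non-zero trace, so $7$ is not split. Thus Lemma \ref{loss} gives the claim when $\iota(P_S)=1$.

If $\iota(P_S)=2$, it suffices by the same lemma to show that $5$ is not split. If it were, then by \cite{Zy}
$$j=\frac{(t+5)^3(t^2-5)^3(t^2+5t+10)^3}{(t^2+5t+5)^5}\qquad\text{for some }t\in\Q.$$
Since $j\in\Z$, we have $t\in\Z$. The resultant of numerator and denominator is a power of $5$ up to sign, and $25\nmid t^2+5t+5$. So $t^2+5t+5\mid5$ and $-5\le t\le0$. This gives $|j|<10^6$, a contradiction.

\smallskip\noindent$\bullet$ \emph{$5\in\Sigma$ is Borel.} We may assume that $7\in\Sigma$, so $7$ is non-split. Suppose that $\chi^2=1$. After a twist $\chi=1$, and then $E$ is semistable outside $5$. So $K_7$ is unramified outside $5$ and $7$. At $7$ the reduction is good and supersingular, by \eqref{trace}, and inertia maps onto the Cartan subgroup. Hence $K_7=\Q(\sqrt5)$, which is not imaginary.

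Thus $\chi$ has order $4$. In the order $7,5$ we have $\lambda_7\mid2$ by Lemmas \ref{borel} and \ref{loss}, and $\lambda_5\mid12$ by Lemma \ref{character}.

\smallskip\noindent$\bullet$ \emph{$7\in\Sigma$ is Borel.} Use the order $5,7$. By Lemma \ref{loss}(1) we may assume that $5\in\Sigma$ is non-split, so $\lambda_5\mid3$. By \eqref{tate}, $v_2(j)\ge0$. A polynomial $X^2-aX+2$ with $|a|\le2$ has no root $\pm1$ modulo $7$. So $3$ divides the order of $\chi$, and $\lambda_7\mid16$ by Lemma \ref{character}.

\smallskip\noindent$\bullet$ \emph{$13\in\Sigma$.} An octahedral prime $5$ is adjoined last and contributes $1$. By Mazur's theorem $\chi^2\ne1$, so the order of $\chi$ is divisible by $3$ or by $4$. This suffices if no prime of $\Sigma$ is non-split.

Otherwise $v_2(j)\ge0$. The polynomial $X^2-aX+2$ of a Frobenius element $\phi_2$ splits modulo $13$, which forces $a=\pm2$. By \eqref{trace}, $5$ is not non-split. Moreover $\chi^4(\phi_2)=-4=9$, so $3$ divides the order of $\chi$. If $7\notin\Sigma$, Lemma \ref{character} gives $\lambda_{13}\mid8$.

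If $7\in\Sigma$, it is non-split and $v_3(j)\ge0$. The polynomial $X^2-aX+3$ of $\phi_3$ splits modulo $13$, so $a\in\{0,\pm3\}$. By \eqref{trace} modulo $7$ we have $a=0$. Then $\chi(\phi_3)^2=-3$, so $\chi$ has order $12$, and $\chi^4(\phi_3)=9=\chi^4(\phi_2)$. A cubic character of conductor $7$ takes inverse values at $2$ and $3$, so $\chi^4$ is not of this kind. In the order $7,13$ we obtain $\lambda_7\mid2$ and $\lambda_{13}\mid4$.
\end{proof}

\subsection{Curves with complex multiplication}\label{cm}

The next result follows from the main theorem of complex multiplication. Compare \cite{BC}, where the curve is not required to be defined over $\Q$.

\begin{proposition}\label{propcm}
Let $F=\Q(\sqrt{-D})$ and let $N$ be prime to $6$. Consider the curves $E/\Q$ with CM by an order of $F$, and the fields $K$ of degree $d$.
\begin{enumerate}
\item Some $E(K)$ has a point of order $N$ if and only if $\gamma_D(N)\mid d$.
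\item Some $E(K)_{\tors}$ is $\cC_N$ if and only if $D\notin\{4,7,8\}$ and {\rm(B1)} or {\rm(B2)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
For $D\in\{4,7,8\}$ all the curves have a rational point of order $2$. Every curve is linked to one with CM by the maximal order $\cO$ by a rational isogeny of degree at most $3$. So we may restrict to CM by $\cO$.

Put $W=\cO^\times$. The Hecke character of $E$ is $(a)\mapsto\xi(a)a$, where $\xi:\widehat\cO^\times\to W$ satisfies $\xi(w)=w^{-1}$ on $W$ and $\xi(\bar a)=\overline{\xi(a)}$. The image of $\Gal(\Qbar/F)$ in $\widehat\cO^\times$ is $\ker\xi$. Every such $\xi$ arises from a twist over $\Q$, because $\Gal(\Qbar/\Q)=\Gal(\Qbar/F)\rtimes\langle c\rangle$.

Let $P$ have order $N$ and annihilator $I\subseteq\cO$. Then $F(P)=F(E[I])$ and
$$[F(P):F]=|(\cO/I)^\times|/k,\qquad k=[W:\xi(U_I)],$$
where $U_I$ is the group of units $\equiv1\pmod I$. Thus $k$ is the order of the group of powers of $\xi$ with conductor dividing $I$.

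At an odd prime unramified in $F$, a conjugation-invariant quadratic character factors through the norm, so it is trivial on $W$. Hence $k$ is odd unless $N_r>1$, and in that case $k\mid2$. If $3\mid k$, then $D=3$, and $I\subseteq p\cO$ for some prime $p$ at which the cubic part of $\xi$ is non-trivial on $W$. This requires $p\not\equiv\pm1\pmod9$.

\emph{Necessity.} If $I\ne\bar I$, then $F\subseteq\Q(P)$ and $\deg P=2[F(P):F]$. If $I\subseteq p\cO$ for a split prime $p$, then $|(\cO/I)^\times|$ gains a factor $p-1$. This factor is even, and is divisible by $6$ if $D=3$. When $N_s>1$ at least one of these two things happens. It follows that $\gamma_D(N)\mid\deg P$.

Suppose that $\langle P\rangle$ is the whole prime-to-$6$ torsion of $E(K)$. If $F\not\subseteq K$, then $I=\bar I$, which gives (B1). If $F\subseteq K$, then $\langle P\rangle\simeq\cO/I$ is cyclic, which gives (B2).

\emph{Sufficiency.} Take the largest ideal $I$ with $I\cap\Z=N\Z$, choosing one prime above each split $p$. For (B1), take instead the largest such ideal with $I=\bar I$. If $N_r>1$, let $\xi$ be the quadratic character modulo $\sqrt{-D}$, so that $k=2$. If the factor $1/3$ is required, let the cubic part of $\xi$ be a suitable power of the cubic residue symbol modulo the relevant prime $p$, so that $k=3$.

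If $I\ne\bar I$, the field $F(P)$ has degree $\gamma_D(N)$. If $I=\bar I$, then $E[I]$ has a real generator $P$, after twisting by $-D$ if necessary; this twist does not change $\xi$. Then $\deg P=\gamma'_D(N)$, which equals $\gamma_D(N)$ when $N_s=1$. This proves (1).

For (2), twist so that $\xi(U_I)=\xi(\cO_\ell^\times)$ for an auxiliary prime $\ell>7$ not dividing $N$. Replace $I$ by $I\mathfrak p$, for a prime ideal $\mathfrak p$. If $\mathfrak p\nmid\ell$, then $k$ is unchanged, and $|(\cO/I)^\times|$ increases because $2$ is inert in $F$. If $\mathfrak p\mid\ell$, this order grows by a factor greater than $6$. Hence $E(F(P))_{\tors}=E[I]$. In case (B2) this group is cyclic. In case (B1) its subgroup of real points is cyclic. Lemma \ref{extend} below gives all multiples of these degrees.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2}, \ref{main3} and \ref{main4}}

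The non-CM curves needed for the sufficiency of the conditions are provided by Proposition \ref{realize} and Lemma \ref{extend}, in the next section.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The CM curves are covered by Proposition \ref{propcm}. For a non-CM curve with a point of order $N$ in degree $d$, Proposition \ref{noncm} gives (A), unless $N$ is exceptional and $J(N)/2$ divides $d$. This proves Theorem \ref{main2}.

In the remaining case $N$ has a prime factor $p\equiv3\pmod4$ with $p<145$. This prime splits in one of the nine fields. Indeed, it splits in $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$ unless $p\in\{23,47,71\}$. The primes $23$ and $71$ split in $\Q(\sqrt{-7})$, and $47$ splits in $\Q(\sqrt{-11})$. For the corresponding $D$, the quotient $J(N)/\gamma_D(N)$ is a multiple of the even number $(p+1)/2$. So (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
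By Theorem \ref{images} each prime dividing $N$ is surjective or non-split. Apply Lemma \ref{surj} and Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $K$ have no subfield of degree $2$ or $3$, and let $H=E(K)_{\tors}$. For odd $p$ the component $H_p$ is cyclic, by the Weil pairing. Let $p$ divide $|H|$.

\smallskip\noindent$\bullet$ \emph{$p=2$, or $p=3$ with $E[3]$ reducible.} A point of order $2$ in $E(K)$ must be rational. So in both cases the $p$-adic image is a pro-supersolvable $\{2,3\}$-group. Its maximal open subgroups have index $2$ or $3$, and hence $H_p\subseteq E(\Q)$.

\smallskip\noindent$\bullet$ \emph{$p$ odd, with $E[p]$ irreducible and $G_E(p)\ne\GL_2(\F_p)$.} This cannot occur. For $p=3$ the image is a $2$-group. For $p\ge5$ the stabilizer of a point of order $p$ is cyclic, and the projective image is $S_4$ or dihedral of order $2k$, with $k>1$ dividing $p\pm1$. If $p\ge11$ then $k$ is even, by Lemma \ref{local}. If $p\le7$ then $k$ is divisible by $2$ or $3$. In all cases every cyclic subgroup lies in a subgroup of index $2$ or $3$.

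\smallskip\noindent$\bullet$ \emph{$p\ge5$ with $E[p]$ reducible.} There is at most one such prime, by Theorem \ref{isog}. The character $\chi$ of a point of order $p$ in $H$ has order prime to $6$. For $p=43,67$ the curve has CM, and Proposition \ref{propcm} shows that $3$ divides the order of $\chi$. So, by Theorem \ref{isog} and Mazur's theorem, either $p\in\{5,7\}$ and $\chi=1$, or $p=11$ and $\chi$ has order $5$.

\smallskip
Let $A$ be the $\{2,3\}$-part of $E(\Q)_{\tors}$. If there is no prime of the third kind, put $B=A$. If there is one, with $|H_p|=p^k$, put $B=A\times\cC_p$, except that we put $B=\cC_{25}$ in the special case of Lemma \ref{vertical}. For $p=5,7$ the group $A\times\cC_p$ is rational on an isogenous curve, so it lies in $\Phi(1)$. For $p=11$, and in the special case, $A=0$ by Theorem \ref{isog}.

Write $B=\cC_m\times\cC_b$. Then (1) and (2) hold. By Lemma \ref{vertical} and Proposition \ref{propcm}, the degree of $\Q(H_p)$ is divisible by $\delta J(p^k)/J(p^{v_p(b)})$, a number prime to $6$.

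At the remaining primes $q$ dividing $|H|$ we have $G_E(q)=\GL_2(\F_q)$. Those with $q\ge5$ multiply the degree by $J(|H_q|)$, by Lemma \ref{surj}. To obtain (3) it suffices to show that, when $G_E(3)=\GL_2(\F_3)$, the points of order $3^k$ have degree $J(3^k)$.

By \cite{El,RSZB}, the $3$-adic image is then either $\GL_2(\Z_3)$ or the full preimage of a group of order $144$ modulo $9$, whose elements $\equiv1\pmod3$ are scalars. An element $\mat1x0y$ of $\GL_2(\Z/9\Z)$ of order $3$ is $\equiv1\pmod3$ and is not scalar. So in the second case the stabilizer of a point of order $9$ has order prime to $3$. Its degree is therefore divisible by $9$, and also by $8$, so it is $72$. The claim follows.
\end{proof}

\section{Rational elliptic curves where the torsion grows}

Each curve in Table \ref{curves} is non-CM and has a Galois-stable subgroup $B\simeq\cC_m\times\cC_b$ generating a cyclic field $L_0$ of degree $\delta$. Where a $j$-invariant is given, a suitable twist is meant. See \cite{GJ,GJN,RSZB}.

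\begin{table}[h]
\footnotesize
\begin{tabular}{|c|c||c|c||c|c|c|}
\hline
$B$ ($\delta=1$)&curve&$B$ ($\delta=1$)&curve&$B$&$\delta$&curve\\ \hline
$\cC_1$&\texttt{37a1}&$\cC_9$&\texttt{54b3}&$\cC_{11}$&5&\texttt{121a2}\\
$\cC_2$&\texttt{46a1}&$\cC_{10}$&\texttt{66c1}&$\cC_{25}$&5&\texttt{11a3}\\
$\cC_3$&\texttt{19a1}&$\cC_{12}$&\texttt{90c3}&$\cC_{13}$&3&$j=-2^{12}\cdot7/3$\\
$\cC_4$&\texttt{17a1}&$\cC_2\times\cC_2$&\texttt{15a2}&$\cC_{13}$&4&$j=-3^3\cdot131^3/(2^{13}\cdot5)$\\
$\cC_5$&\texttt{38b1}&$\cC_2\times\cC_4$&\texttt{15a1}&$\cC_{17}$&8&$j=-17\cdot373^3/2^{17}$\\
$\cC_6$&\texttt{14a1}&$\cC_2\times\cC_6$&\texttt{30a2}&$\cC_{37}$&12&$j=-7\cdot11^3$\\
$\cC_7$&\texttt{26b1}&$\cC_2\times\cC_8$&\texttt{210e2}&&&\\
$\cC_8$&\texttt{15a4}&&&&&\\ \hline
\end{tabular}
\medskip
\caption{Curves realizing the least degrees.}\label{curves}
\end{table}

The Galois images of these curves are among those computed in \cite{RSZB}. For odd $q\nmid b$ the $q$-adic image is $\GL_2(\Z_q)$. If $p^v\,\|\,b$ with $p\ge5$ and $v\ge1$, the $p$-adic image contains $1+p^vM_2(\Z_p)$. If $\delta=1$ then $B=E(\Q)_{\tors}$, and if $\delta>1$ then $G_E(2)=\GL_2(\F_2)$.

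\begin{proposition}\label{realize}
Let $n$ be a multiple of $b$ such that $n/b$ is odd, and prime to $3$ if $3\mid b$. Let $P$ have order $n$ with $(n/b)P\in B$. Then $L=L_0(P)$ has degree $\delta J(n)/J(b)$, and $E(L)_{\tors}\simeq\cC_m\times\cC_n$. Every quadratic or cubic subfield of $L$ lies in $L_0$.
\end{proposition}

\begin{proof}
Let $p^v$ be the prime-to-$6$ part of $b$, possibly $1$. Let $L'$ be the compositum of $\Q(E[p^v])$ with the Galois closure of any field of degree at most $3$. It is metabelian and contains $L_0$.

Over $L'$, the $p$-adic image still contains $1+p^vM_2(\Z_p)$. If $3\nmid b$, the $3$-adic image contains the commutator subgroup of $\SL_2(\Z_3)$, which is transitive on primitive vectors. The two resulting degrees are coprime. The perfect groups $\SL_2(\Z_q)$ of Lemma \ref{surj} also remain in the image. So $[L'(P):L']=J(n)/J(b)$. This is the largest possible value of $[L:L_0]$. Hence $L$ has the stated degree, and $L\cap L'=L_0$.

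Next, $E[q]\not\subseteq E(L)$ for every odd prime $q$. For $q=3$ and $q=p$ this holds because $\zeta_q\notin L_0$: the degree $\delta$ is odd or divisible by $4$, and is not divisible by $p-1$. For the other $q$, a transvection in $\SL_2(\Z_q)$ fixes $P$.

The torsion at $2$, and at $3$ when $3\mid b$, does not grow. Indeed, as in the proof of Theorem \ref{main4}, growth would produce a quadratic or cubic subfield outside $L_0$. Growth at any other prime $q$ contradicts the degree formula for $nq$.
\end{proof}

\begin{lemma}\label{extend}
Let $E/\Q$ be an elliptic curve, $L$ a number field, and $d$ a multiple of $[L:\Q]$. There is a field $K\supseteq L$ of degree $d$ with $E(K)_{\tors}=E(L)_{\tors}$. If $L$ has no quadratic or cubic subfield and $d\ne2,3$, then $K$ can be chosen with the same property.
\end{lemma}

\begin{proof}
Assume $d>[L:\Q]$, and let $q$ be a large prime that splits completely in $L$. By weak approximation there is an extension $K/L$ of the required degree, without intermediate fields, ramified at exactly one prime above $q$. Only finitely many torsion points have degree at most $d$. So for large $q$ none of them generates $K$ over $L$.

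In the second situation, a quadratic or cubic subfield $k$ would give $K=k\otimes L$. If $L=\Q$ this contradicts $d\ne2,3$. Otherwise all the primes of $L$ above $q$ would ramify alike.
\end{proof}

\section{Examples}

Table \ref{ex} applies Theorem \ref{main1} to the composite $N<100$ that are prime to $6$. A rational elliptic curve has a point of order $N$ in degree $d$ exactly when $d$ is a multiple of one of the listed numbers.

\begin{table}[h]
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$N$&25&35&49&55&65&77&85&91&95\\ \hline
degrees&5&24&49, 84&40&72, 96, 168&60&128, 192, 288&144, 168, 192&72\\ \hline
\end{tabular}
\medskip
\caption{Least degrees, with respect to divisibility.}\label{ex}
\end{table}

In the other direction, the orders $N>1$ prime to $6$ are $5,7,13,17$ in degree $8$, and $5,7,13,37$ in degree $12$. In degrees $24$ and $48$ they are $5,7,13,17,35,37$.

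\end{document}
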